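# Absorption times of decreasing Markov chains: a short proof from Wald's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer and Marynych proved normal and stable limit theorems, in minimal $L^p$-distance, for the absorption time of a decreasing Markov chain whose decrements are asymptotically stationary on an additive or a multiplicative scale. We prove all six cases of their two main theorems by one short argument, under somewhat weaker hypotheses. We run the chain and a random walk on the same uniform variables. Wald's identity then transfers the classical limit theorem for i.i.d. sums directly to the absorption time. No renewal theorem is used.

## 1. The known result and what is new

Let $(M_i)_{i\ge0}$ be a Markov chain on $\mathbb N_0=\{0,1,\dots\}$. The state $0$ is absorbing, and from $n\ge1$ the chain jumps to $n-I_n$, where $I_n\in\{1,\dots,n\}$. Let
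$$T=\min\{i:M_i=0\}.$$
We write $\mathbb E_n$ for expectation when $M_0=n$. In that case $T\le n$. For $p\ge1$, let $d_p(X,Y)$ be the infimum of $\|X-Y\|_p$ over all couplings of the laws of $X$ and $Y$.

Throughout, $\xi\ge0$ has mean $\mu\in(0,\infty)$ and variance $\sigma^2$, and one of the following holds.

* **(a)** $0<\sigma^2<\infty$. Put $\alpha=2$ and $c(t)=\sigma\sqrt t$.
* **(b)** $\sigma^2=\infty$ and $\ell(t)=\mathbb E[\xi^2\mathbf 1_{\{\xi\le t\}}]$ is slowly varying. Put $\alpha=2$.
* **(c)** $\ell(t)=t^\alpha\,\mathbb P(\xi>t)$ is slowly varying for some $\alpha\in(1,2)$.

In (b) and (c), $c$ is the usual norming function: $c(t)\to\infty$ and $t\,\ell(c(t))/c(t)^\alpha\to1$. It is determined up to asymptotic equivalence, which is all that matters below. In (a) and (b), let $Z$ be standard normal. In (c), let $Z$ be the centred stable variable with characteristic function
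$$u\mapsto\exp\bigl\{-|u|^\alpha\,\Gamma(1-\alpha)\bigl(\cos\tfrac{\pi\alpha}2+\mathrm i\sin\tfrac{\pi\alpha}2\operatorname{sign}u\bigr)\bigr\}.$$
In all cases put $b(t)=\mu^{-1-1/\alpha}c(t)$.

Alsmeyer and Marynych [1, Theorems 1 and 2] proved the following.

**Theorem A (additive case).** *Let $I_n\Rightarrow\xi$, where $\xi$ is 1-arithmetic. Put $p=2$ in case (a) and $p=1$ in cases (b) and (c). If $d_p(I_n,\xi\wedge n)=o(c(n)/n)$, then, for the chain started at $n$,*
$$d_p\Bigl(\frac{T-n/\mu}{b(n)},\,Z\Bigr)\to0 .$$

**Theorem B (multiplicative case).** *Let $I_n/n\Rightarrow1-\eta$, where $\xi=-\log\eta$ is nonarithmetic. In each of the cases (a)–(c), if*
$$d_1\bigl(\log(1-I_n/n),\log\eta\bigr)=o\bigl(c(\log n)/\log n\bigr),$$
*then, for the chain started at $n$,*
$$d_1\Bigl(\frac{T-(\log n)/\mu}{b(\log n)},\,Z\Bigr)\to0 .$$

### Earlier proofs

Van Cutsem and Ycart [13] studied the finite-variance case by stochastic comparison. Gnedin and Seksenbayev [7] point out that their normal limit theorem needs an additional assumption on the convergence of the steps, and they adapt the method to a selection problem. Stable limits for particular chains were obtained by comparison with random walks in [8, 11].

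The only proof of Theorems A and B that I know is the one in [1], which develops a method from [6]. It bounds the distance between $T$ and a renewal counting process by comparing their distributional recursions, separately for the two theorems. It needs:

* two lemmas on the growth of solutions of linear recursions;
* the limit theorems for renewal counting processes, including convergence of moments;
* for Theorem B, a stationary renewal process and a second-order estimate of the renewal function.

### What is new

The proof below needs none of these. It establishes one statement that contains both theorems.

**Theorem.** *Let $h:\mathbb N_0\to[0,\infty)$ be nondecreasing, with $h(0)=0$ and $h(n)\to\infty$. Put $D_n=h(n)-h(n-I_n)$ and, for the chain started at $n$,*
$$X_n=\frac{T-h(n)/\mu}{b(h(n))}.$$
*Assume that*
$$d_1(D_n,\xi)=o\bigl(c(h(n))/h(n)\bigr).\tag{1}$$

*(i) In each of the cases (a)–(c), $d_1(X_n,Z)\to0$.*

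*(ii) In case (a), if also $d_2(D_n,\xi)\to0$, then $d_2(X_n,Z)\to0$.*

Theorems A and B follow on taking $h(n)=n$ and $h(n)=\log(n\vee1)$; see Section 4. The Theorem also gives a little more. It has no arithmeticity assumptions. For convergence in $d_2$ it requires a rate only in $d_1$, and it applies on the multiplicative scale too.

The devices in the proof have the following sources.

* The telescoping in Step 1 is the idea behind the Karp–Upfal–Wigderson bound [12], also known as the variable drift theorem.
* Identity (5) was used by Iksanov, Marynych and Meiners [10, §2.1] to find the first absolute moment of a centred renewal first-passage time.
* Describing a law by its potential $t\mapsto\mathbb E|X-t|$ is familiar from Skorokhod embedding; see Chacon [4].

The new observation is that (5) applies to the absorption time itself, and that using it at every centre $k$ gives the limit law and the convergence of first absolute moments at once.

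## 2. Textbook facts used

Let $S_k=\xi_1+\dots+\xi_k$, where the $\xi_i$ are independent copies of $\xi$. Write $Q_Y$ for the quantile function of a random variable $Y$.

**(F1) Minimal distances** [2, §8]. Let all variables lie in $L^p$. If $U$ is uniform on $(0,1)$, then $d_p(X,Y)=\|Q_X(U)-Q_Y(U)\|_p$. Moreover, $d_p(Y_n,Y)\to0$ if and only if $Y_n\Rightarrow Y$ and $\mathbb E|Y_n|^p\to\mathbb E|Y|^p$.

**(F2) Wald's identities.** Let $(\mathcal F_i)$ be a filtration such that $\xi_i$ is $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$. For a bounded stopping time $\tau$, we have $\mathbb ES_\tau=\mu\,\mathbb E\tau$. If $\sigma^2<\infty$, we also have $\mathbb E(S_\tau-\mu\tau)^2=\sigma^2\,\mathbb E\tau$.

**(F3) Sums of i.i.d. variables** [5, §XVII.5], [9, §2.6 and Lemma 5.2.2]. We have $\mathbb E\xi^q<\infty$ for $0<q<\alpha$, and
$$Z_k:=\frac{\mu k-S_k}{c(k)}\Rightarrow Z,\qquad \mathbb E|Z_k|\to\mathbb E|Z|.$$
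Thus $d_1(Z_k,Z)\to0$. For completeness, the Appendix derives the moment convergence from the weak convergence.

**(F4) Regular variation** [3, Theorems 1.5.3 and 1.5.12, Proposition 1.5.8]. The function $c$ may be taken regularly varying with index $1/\alpha\in(0,1)$. Hence there is a nonincreasing $g:[0,\infty)\to(0,\infty)$ with $g(t)\sim c(t)/t$, and $\int_0^tg\sim\alpha\,c(t)$.

## 3. Proof of the Theorem

Write $x=h(n)$ and $b=b(x)$. By (F4), $b\to\infty$ and $b=o(x)$ as $n\to\infty$. By (1), $\mathbb ED_j\to\mu>0$ as $j\to\infty$.

### Step 1. Summing small costs along the path

**Lemma.** *Let $g:[0,\infty)\to(0,\infty)$ be nonincreasing, with $G(t):=\int_0^tg\to\infty$. If $f:\{1,2,\dots\}\to[0,\infty)$ satisfies $f(j)=o(g(h(j)))$, then*
$$\max_{m\le n}\ \mathbb E_m\sum_{i<T}f(M_i)=o(G(x)).$$

*Proof.* Put $\Phi=G\circ h$. Since $g$ is nonincreasing, $\Phi(j)-\Phi(j-I_j)\ge g(h(j))\,D_j$. Since $\mathbb ED_j\to\mu>0$, for every $\varepsilon>0$ there is therefore a $J$ such that
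$$f(j)\le f(j)\mathbf 1_{\{j\le J\}}+\varepsilon\,\mathbb E\bigl[\Phi(j)-\Phi(j-I_j)\bigr]\qquad\text{for all }j\ge1.$$
Sum this over $j=M_0,\dots,M_{T-1}$ and take expectations. Each positive state is visited at most once, and the last terms telescope by the Markov property. So for $m\le n$,
$$\mathbb E_m\sum_{i<T}f(M_i)\le\sum_{j=1}^Jf(j)+\varepsilon\,\Phi(m)\le\sum_{j=1}^Jf(j)+\varepsilon\,G(x).$$
Divide by $G(x)$, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

### Step 2. The coupling

Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$, and let $\mathcal F_i=\sigma(U_1,\dots,U_i)$. With the convention $I_0=0$, define
$$\xi_i=Q_\xi(U_i),\qquad M_i=j-Q_{I_j}(U_i)\quad\text{on }\{M_{i-1}=j\}.$$
This constructs the walk and the chain together, and $T$ is a bounded stopping time for $(\mathcal F_i)$. Define the error in step $i$ and the total error by
$$e_i=\bigl|\xi_i-\bigl(h(M_{i-1})-h(M_i)\bigr)\bigr|\,\mathbf 1_{\{i\le T\}},\qquad A=\sum_{i\ge1}e_i.$$
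When $M_0=n$, the decrements of $h(M_i)$ add up to $x$. Therefore
$$|S_T-x|\le A.\tag{2}$$

Given $M_{i-1}=j\ge1$, the decrement $h(M_{i-1})-h(M_i)$ is a nondecreasing function of $U_i$ with the law of $D_j$. It thus equals $Q_{D_j}(U_i)$ almost surely. By (F1), whenever $\xi\in L^p$,
$$\mathbb E[e_i^p\mid\mathcal F_{i-1}]=d_p(D_j,\xi)^p\quad\text{on }\{M_{i-1}=j\},\quad j\ge1.\tag{3}$$
By (1), the Lemma applies to $f(j)=d_1(D_j,\xi)$ with $g$ from (F4). Together with (3) for $p=1$, it gives
$$a_n:=\max_{m\le n}\mathbb E_mA=o(c(x))=o(b).\tag{4}$$

From now on $M_0=n$.

### Step 3. Wald's first identity gives (i)

Let $k\ge0$ be an integer. The walk is nondecreasing, so (F2) applied to $T\vee k$ and $T\wedge k$ gives
$$\mathbb E|S_T-S_k|=\mathbb ES_{T\vee k}-\mathbb ES_{T\wedge k}=\mu\,\mathbb E|T-k|.\tag{5}$$
By (2), it follows that
$$\Bigl|\,\mu\,\mathbb E|T-k|-\mathbb E|x-S_k|\,\Bigr|\le a_n\qquad\text{for every }k\ge0.\tag{6}$$

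Fix $t\in\mathbb R$ and take $k=\lfloor x/\mu+tb\rfloor$. Then $k\sim x/\mu$, so $c(k)\sim\mu^{-1/\alpha}c(x)=\mu b$. By (F3),
$$\frac{x-S_k}{\mu b}=\frac{c(k)}{\mu b}\,Z_k+\frac{x-\mu k}{\mu b}\longrightarrow Z-t\quad\text{in }d_1 .$$
Now (6) and (4) yield
$$\mathbb E|X_n-t|=\frac{\mathbb E|T-k|}{b}+o(1)=\frac{\mathbb E|x-S_k|}{\mu b}+o(1)\longrightarrow\mathbb E|Z-t|.\tag{7}$$

This implies convergence in $d_1$. Indeed, an integrable $Y$ with distribution function $F_Y$ satisfies
$$\mathbb E|Y-t|-\mathbb E|Y-s|=\int_s^t\bigl(2F_Y(r)-1\bigr)\,dr.$$
So (7) gives $\int_s^tF_{X_n}\to\int_s^tF_Z$ for all $s<t$. The $F_{X_n}$ are monotone and $F_Z$ is continuous, so $F_{X_n}\to F_Z$ pointwise. Also, (7) with $t=0$ says that $\mathbb E|X_n|\to\mathbb E|Z|$. By (F1), this proves (i).

### Step 4. Wald's second identity gives (ii)

In case (a) we have $(\mu b)^2=\sigma^2x/\mu$ and $a_n=o(\sqrt x)$. After time $i$ the construction restarts from $M_i\le n$, so $\mathbb E[\sum_{l>i}e_l\mid\mathcal F_i]\le a_n$. Hence
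$$\mathbb EA^2=\mathbb E\sum_ie_i^2+2\,\mathbb E\sum_ie_i\sum_{l>i}e_l\le\mathbb E\sum_ie_i^2+2a_n^2=o(x).$$
The last step uses (3) with $p=2$ and the Lemma with $g\equiv1$ and $f(j)=d_2(D_j,\xi)^2\to0$.

By (F2), (2) and (4), $\mu\,\mathbb ET=\mathbb ES_T\sim x$. By (2) and Wald's second identity,
$$\|\mu T-x\|_2=\|\mu T-S_T\|_2+o(\sqrt x)=\sigma\sqrt{\mathbb ET}+o(\sqrt x)\sim\mu b .$$
Thus $\mathbb EX_n^2\to1=\mathbb EZ^2$. With (i) and (F1), this proves (ii). ∎

## 4. Theorems A and B as special cases

**Theorem A.** Take $h(n)=n$, so that $D_n=I_n$. We only have to remove the truncation of $\xi$. Since $\alpha+1/\alpha>2$, we can choose $q$ with $1<2-1/\alpha<q<\alpha$. By (F3) and (F4),
$$\mathbb E(\xi-n)^+\le n^{1-q}\,\mathbb E\xi^q=o(c(n)/n).$$
Since $d_1\le d_p$, we obtain
$$d_1(I_n,\xi)\le d_p(I_n,\xi\wedge n)+\mathbb E(\xi-n)^+=o(c(n)/n).$$
This is (1), so part (i) settles cases (b) and (c). In case (a) we also have
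$$d_2(I_n,\xi)\le d_2(I_n,\xi\wedge n)+\|(\xi-n)^+\|_2\to0,$$
so part (ii) applies. ∎

**Theorem B.** Take $h(n)=\log(n\vee1)$. For large $n$ the distance in the hypothesis is finite, which forces $I_n<n$ almost surely. Then $D_n=-\log(1-I_n/n)$, and the hypothesis is exactly (1). Part (i) applies. ∎

**Remark 1.** For $\xi$ with values in $\{1,2,\dots\}$ and $I_n=\xi\wedge n$, the time $T$ has the law of $\min\{k:S_k\ge n\}$. So the limit theorem for arithmetic renewal processes in $d_1$ and $d_2$, which is an input in [1], is a consequence here.

**Remark 2.** In the arXiv version of [1], the proof of case (a) of Theorem A bounds the $d_2$-distance between two mixtures by the average of the $d_2$-distances between their components. That inequality holds for $d_1$ and for $d_2^2$, but not in general for $d_2$. For example, mixing the pairs of constants $(0,0)$ and $(0,1)$ with equal weights gives distance $2^{-1/2}>1/2$. Step 4 proves this case without any such inequality.

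## Appendix. The moment convergence in (F3)

Let $V(t)=\mathbb E[\xi^2\mathbf 1_{\{\xi\le t\}}]$. Then $V$ is regularly varying with index $2-\alpha$, and $kV(c(k))=O(c(k)^2)$. This is immediate in cases (a) and (b). In case (c) it follows from Karamata's theorem [3, §§1.5–1.6], which gives $V(t)\sim\frac{\alpha}{2-\alpha}t^{2-\alpha}\ell(t)$. By Tonelli's and Karamata's theorems,
$$\mathbb E\min\Bigl(\frac\xi t,\frac{\xi^2}{t^2}\Bigr)=\frac1t\int_t^\infty\frac{V(s)}{s^2}\,ds\sim\frac{V(t)}{(\alpha-1)t^2}.$$
At $t=c(k)$ this is $O(1/k)$. Using $\log y\le y-1$, and $e^{-u}-1+u\le\min(u,u^2)$ for $u\ge0$, we get
$$\log\mathbb Ee^{Z_k}\le k\,\mathbb E\Bigl[e^{-\xi/c(k)}-1+\frac{\xi}{c(k)}\Bigr]=O(1).$$
So the positive parts $Z_k^+$ are uniformly integrable. Since $Z_k\Rightarrow Z$ and $\mathbb EZ_k=\mathbb EZ=0$,
$$\mathbb E|Z_k|=2\,\mathbb EZ_k^+\to2\,\mathbb EZ^+=\mathbb E|Z|.\qquad∎$$
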